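\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\eq}{{\rm eq}}

\begin{document}
\title{DARK MATTER RELIC DENSITY BEYOND KINETIC EQUILIBRIUM:\\
A CONVERGENT HIERARCHY WITH CONTROLLED ERRORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If dark matter leaves kinetic equilibrium during freeze-out, its abundance is
computed either from two coupled equations for number and temperature, which
rest on an uncontrolled closure, or numerically in phase space, which is hardest
for narrow resonances. Here the coupled equations are extended to a hierarchy of
$N+1$ ordinary differential equations whose annihilation coefficients all follow
from the usual thermal average. For the non-relativistic Boltzmann equation with
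Fokker--Planck scattering, we prove that the truncation error of the relic density
falls like $\exp(-r_*\sqrt{N/2})$. The rate $r_*$ is explicit and stays positive
for a resonance of vanishing width. We also bound the error of any approximate
solution, relativistic or not, by its integrated residual. Close to kinetic
equilibrium the coupled equations are shown to underestimate the abundance, and
the leading error is bounded by a multiple of $4^{-N}$. The Higgs resonance of
the Scalar Singlet model serves as an illustration.
\end{abstract}

\section{Introduction}

The textbook calculation of the dark matter (DM) relic density~\cite{GG} assumes
that elastic scattering keeps the DM momenta thermal throughout freeze-out.
Binder, Bringmann, Gustafsson and Hryczuk~\cite{BBGH} showed that this can fail
by an order of magnitude in the abundance, already in the Scalar Singlet model.
They proposed two remedies, later released as the code DRAKE~\cite{DRAKE}: coupled
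Boltzmann equations (cBE) for the DM number and temperature, and a solution of
the full equation on a momentum grid. The latter remains the standard of accuracy
for Higgs portal models~\cite{Arcadi}. Other grid solvers~\cite{AK,AKW}, direct
Monte Carlo simulation~\cite{KW} and neural parametrizations~\cite{SS} have followed.

To our knowledge, none of these methods comes with a proven bound on the error of
the relic density. The cBE have no parameter that could be increased to improve
them. A grid has to resolve an annihilation kernel that develops jumps as the
resonance narrows, and run times then reach tens of minutes per parameter
point~\cite{DRAKE}. Monte Carlo errors fall with the square root of the sample size.

In this work the cBE are extended to a hierarchy that provably converges to the
phase-space solution, faster than any power of the number of equations and
uniformly in the resonance width (Theorem~\ref{th:conv}). Two properties of
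annihilation make this possible. It removes particles in pairs, so that errors
do not grow in the $L^1$ norm (Theorem~\ref{th:res}). It also depends only on
relative velocities, so that the distribution is analytic in the momentum even
if the cross section is a delta function (Theorem~\ref{th:an}).

Several tools are borrowed. Bertschinger~\cite{Bert} expanded the DM
Fokker--Planck equation, without DM annihilation, in Laguerre polynomials, and
time-dependent polynomial bases were used for neutrinos in Ref.~\cite{BWR}.
Laguerre expansions of non-equilibrium reaction rates are classical in chemical
kinetics~\cite{chem}. Spectral methods for the elastic Boltzmann equation were
proved to converge in Ref.~\cite{FM}, by a different argument. The analytic norms
used below follow Refs.~\cite{FT,GK}, and the $L^1$ cancellation is familiar from
two-species reaction--diffusion equations. All results here are analytic, and
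no numerical solutions are reported.

\section{Freeze-out in phase space}

For non-relativistic DM of mass $m$, the Boltzmann equation of Ref.~\cite{BBGH} reads
\begin{equation}\label{BE}
(\p_t-H\mathbf p\cdot\nabla_p)f=\frac\gamma2\nabla_p\cdot(mT\nabla_p+\mathbf p)f
+g_\chi\!\int\!\frac{d^3\tilde p}{(2\pi)^3}\,\sigma v\,
(f_\eq\tilde f_\eq-f\tilde f),
\end{equation}
where $\gamma\ge0$ is the momentum exchange rate and $\sigma v\ge0$ depends on
$v=|\mathbf p-\tilde{\mathbf p}|/m$. We start in equilibrium at $t_0$ and ask for
the yield $Y=n/s$ at a finite time $t_f$, for example today. Here $s\propto a^{-3}$
is the entropy density and $a$ the scale factor.

We choose a reference temperature $\theta(t)$, set $u=\mathbf p/\sqrt{m\theta}$,
and rescale $f$ to a function $F$ with $\int F\,d^3u=Y$. Write
$M_\vartheta=(2\pi\vartheta)^{-3/2}e^{-u^2/2\vartheta}$ and $M=M_1$. Then
\begin{equation}\label{F}
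\p_tF=\LL F+S-F\,\Gamma[F],\qquad
\LL F=\frac D2\nabla\cdot(\nabla F+uF)+\frac b2\nabla\cdot(uF),
\end{equation}
with $D=\gamma T/\theta$ and $b=2H+\dot\theta/\theta+\gamma-D$. The annihilation
rate is the convolution $\Gamma[F]=K*F$ with $K=s\,\sigma v$. The source is
$S=F_\eq\Gamma[F_\eq]$, where $F_\eq=Y_\eq M_{T/\theta}$.

Inverse annihilations become negligible at some time $t_1$ after freeze-out. We take
\begin{equation}\label{theta}
\theta=T\quad(t\le t_1),\qquad
\dot\theta=-2H\theta+\gamma(T-\theta),\quad S=0\quad(t>t_1).
\end{equation}
The error from dropping $S$ is bounded in Eq.~(\ref{D1}) below. Thus
$S=Y_e^2M\Gamma[M]$, with $Y_e=Y_\eq$ before $t_1$ and $Y_e=0$ afterwards. Also,
$b=d\ln(a^2T)/dt$ before $t_1$ and $b=0$ afterwards. We define
$G=\exp\int b\,dt\simeq x_1/x_0$, where $x=m/T$. Integrals without limits run
over all $u$, or over $[t_0,t_f]$.

We assume that the coefficients are continuous in time except at $t_1$, that
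$b\ge0$, and that $Y_\eq$ does not increase. The only condition on the shape of
the cross section is
\begin{equation}\label{kappa}
\sup_u\Gamma[M](u)\le\kappa(t)
\end{equation}
for some continuous $\kappa>0$. If $K=K_{\rm bg}+K_{\rm res}$, one may take
\begin{equation}\label{kres}
\kappa=\sup K_{\rm bg}+(2\pi)^{-3/2}\!\int K_{\rm res}\,d^3u .
\end{equation}
Only the area of a resonance enters, and delta functions are allowed. A polynomial
growth of $\sigma v$ has to be capped at relativistic velocities, where
Eq.~(\ref{BE}) does not apply in any case.

\subsection{The hierarchy of coupled equations}

Let $L_n=L_n^{(1/2)}(u^2/2)$ be the Laguerre polynomials. They satisfy
\begin{equation}\label{gen}
M\sum_nz^nL_n=M_{1-z},\qquad
\int ML_nL_k=h_n\delta_{nk},\qquad h_n=\prod_{j=1}^n\Big(1+\frac1{2j}\Big),
\end{equation}
with $1\le h_n\le\sqrt{2n+1}$. Applying $\LL$ to the first identity gives
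$\LL ML_n=-n(D+b)ML_n+(n+1)b\,ML_{n+1}$. We insert $F_N=M\sum_{n\le N}c_nL_n$ in
Eq.~(\ref{F}) and take the moments with $L_0,\dots,L_N$:
\begin{equation}\label{hier}
\dot c_n=-nDc_n-nb\,(c_n-c_{n-1})
+\frac1{h_n}\Big[Y_e^2A_{n00}-\sum_{j,k\le N}A_{njk}\,c_jc_k\Big].
\end{equation}
Here $A_{njk}=\int L_nML_j\,\Gamma[ML_k]$ and $c_n(t_0)=Y_\eq\delta_{n0}$. The yield
is $Y_N=c_0$, and the DM temperature follows from $c_1=Y_N(1-T_\chi/\theta)$.

The $A_{njk}$ require no new phase-space integrals. Multiplying Gaussians, one has
\[
\frac{M_{1-w}M_{1-z}}{M}=(1-wz)^{-3/2}M_\vartheta,\qquad
\vartheta=\frac{(1-w)(1-z)}{1-wz}.
\]
The relative momentum of two particles drawn from $M_\vartheta$ and
$M_{1-\tilde z}$ is distributed as in a gas of temperature
$\theta(\vartheta+1-\tilde z)/2$. Hence
\begin{equation}\label{A}
\sum_{njk}A_{njk}w^nz^j\tilde z^k
=\frac{s\langle\sigma v\rangle_{\theta(1-\zeta)}}{(1-wz)^{3/2}}
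=\frac{\sum_l\sigma_l\,\zeta^l}{(1-wz)^{3/2}},\qquad
\zeta=\frac12\Big[\tilde z+\frac{w+z-2wz}{1-wz}\Big].
\end{equation}
The last form follows from Eq.~(\ref{gen}), with
$\sigma_l=s\langle\sigma v\,L_l^{(1/2)}(\eta)\rangle_\theta$ and $\eta=mv^2/4\theta$.
Level $N$ therefore needs only the one-dimensional averages
$\sigma_0,\dots,\sigma_{3N}$.

For $t\le t_1$, level $N=0$ is the standard equation~\cite{GG}, and level $N=1$
agrees with the non-relativistic cBE to first order in $T_\chi-T$. If one instead
keeps $S$ and fixes $\theta$ by $c_1=0$, level $N=1$ is exactly the cBE.
Below we use the choice (\ref{theta}).

\subsection{An error bound for any approximate solution}

The first result uses only two facts. The operator $\LL$ generates an evolution
$U$ that preserves positivity and particle number, and the kernel of $\Gamma$ is
non-negative and symmetric in the two momenta. It therefore also holds for the
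semi-relativistic equation of Refs.~\cite{BBGH,DRAKE}, and for the full elastic
collision term of dilute DM.

\begin{theorem}\label{th:res}
Let $F\ge0$ solve Eq.~(\ref{F}), and let $\hat F$ be any integrable trial function
with residual $R=\p_t\hat F-\LL\hat F-S+\hat F\Gamma[\hat F]$. Suppose that
$\Gamma[F]$ and $\Gamma[|\hat F|]$ are bounded. Put
$\nu=\sup_u\Gamma[\hat F_-]$, where $\hat F_-=\max(-\hat F,0)$. Then
\begin{equation}\label{cert}
|\hat Y(t_f)-Y(t_f)|\le\|(\hat F-F)(t_f)\|_1\le
e^{\int\nu\,dt}\Big[\|(\hat F-F)(t_0)\|_1+\int\|R\|_1\,dt\Big].
\end{equation}
\end{theorem}

\begin{proof}
With $\xi=\hat F-F$ and $\bar F=(\hat F+F)/2$, one has
$\p_t\xi=\LL\xi-\xi\Gamma[\bar F]-\bar F\Gamma[\xi]+R$. Take a constant
$c\ge\sup\Gamma[\bar F]$. By the symmetry of the kernel,
\[
\big\|(c-\Gamma[\bar F])\xi-\bar F\Gamma[\xi]\big\|_1
\le\int|\xi|\,\big(c+\Gamma[|\bar F|-\bar F]\big)\le(c+\nu)\|\xi\|_1,
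\]
because $|\bar F|-\bar F\le\hat F_-$. Now write Duhamel's formula for $e^{ct}\xi$.
Since $U$ does not increase the $L^1$ norm, Gronwall's inequality gives
Eq.~(\ref{cert}).
\end{proof}

For a non-negative trial function the prefactor is one, however fast the
annihilation is. The right-hand side is computable from $\hat F$ alone, so any
existing solver can be checked in this way after interpolating its output.
The bound is absolute: the residual must be small compared with the final yield.
As a first application, dropping $S$ after $t_1$ changes the yield by at most
\begin{equation}\label{D1}
\Delta_1=\int_{t_1}^{t_f}s\langle\sigma v\rangle_T\,Y_\eq^2\,dt ,
\end{equation}
which is suppressed by $e^{-2x_1}$.

\subsection{Analyticity of the phase-space density}

The linear evolution from $t'$ to $t$ is
\begin{equation}\label{U}
UF(u)=\int M_\varsigma(u-\alpha u')F(u')\,d^3u',\qquad
\alpha(t,t')=e^{-\frac12\int_{t'}^t(D+b)},\qquad
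\varsigma=\int_{t'}^t\!D\,\alpha(t,t'')^2dt''.
\end{equation}
It maps $M$ to $M_\vartheta$ with $\vartheta=\alpha^2+\varsigma$. Since
$\dot\vartheta=D(1-\vartheta)-b\vartheta$, we have
$\exp(-\int_{t'}^tb)\le\vartheta\le1$, and hence $UM\le\vartheta^{-3/2}M$.

Picard iteration now gives a unique local solution with $\phi=F/M$ bounded. It
is non-negative, as one sees by iterating Duhamel's formula for $e^{ct}F$ with
the factor $c-\Gamma[F]\ge0$. Omitting the loss term then gives
\begin{equation}\label{B0}
0\le\phi\le G^{3/2}\Big[Y_\eq(t_0)+\int\kappa Y_e^2\,dt\Big],
\end{equation}
so the solution is global. With a wider Maxwellian in place of $M$, the same
argument applies if $S$ is never dropped.

Let $B(t)$ be any non-increasing $C^1$ function with
$B\ge\max(\sup_u\phi,Y_e)$. The constant in Eq.~(\ref{B0}) is always admissible,
but a tighter choice gives better bounds. Define $0<r(t)\le1$ by
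\begin{equation}\label{r}
\frac{d}{dt}r^2=D(1-r^2)-\lambda r^2,\qquad r(t_0)=1,\qquad
\lambda=5b+12\kappa B-2\dot B/B .
\end{equation}

\begin{theorem}\label{th:an}
The function $\phi(t,\cdot)$ extends holomorphically to $|{\rm Im}\,u|<r(t)$,
where $|\phi|\le eB(t)$.
\end{theorem}

\begin{proof}
Let $\|\phi\|_{[y]}$ be the supremum of $|\phi|$ over $|{\rm Im}\,u|<y$. We have
$|M(u+i\mathbf y)|=e^{\mathbf y^2/2}M(u)$, and a convolution commutes with complex
shifts. Therefore
\begin{equation}\label{Gy}
\|\Gamma[M\phi]\|_{[y]}\le\kappa e^{y^2/2}\|\phi\|_{[y]} .
\end{equation}
Shifting the contour in Eq.~(\ref{U}) gives
\[
\|U(M\phi)/M\|_{[y]}\le\vartheta^{-3/2}
\exp\Big[\frac{(y-\alpha y')^2}{2\varsigma}+\frac{y'^2-y^2}{2}\Big]\|\phi\|_{[y']}
\]
if the exponent is replaced by its positive part. (Points inside the tube are
reached by scaling $y$ and $y'$ down by a common factor.) Let $y'$ and $y$ be the
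end points of a solution of
\[
\dot y=-\tfrac12(D+b)y+Dq,\qquad q=y+1/y .
\]
Then $y-\alpha y'=\int\alpha Dq\,dt''$, and the Cauchy--Schwarz inequality gives
$(y-\alpha y')^2\le\varsigma\int Dq^2dt''$. For $\varsigma=0$ this term is absent.
Moreover $(y'^2-y^2)/2=\int[\frac12(D+b)y^2-Dqy]\,dt''$. Along such a curve, $U$
therefore increases the norm by at most
\begin{equation}\label{cost}
\exp\int_{t'}^t\Big[\frac{D}{2y^2}+\frac b2(y^2+3)\Big]dt''.
\end{equation}

The claim holds at $t_0$, and by Montel's theorem it passes to increasing limits
of times. It remains to extend it from $t$ to $t+\tau$ for small $\tau>0$. Start
the curve at $y(t)=r(t)$. By Eqs.~(\ref{Gy}) and (\ref{cost}), Picard iteration
converges for a short time in the norms $\|\cdot\|_{[y]}$. Using $r\le1$ and
$Y_e\le B$, it gives at time $t+\tau$
\[
\ln\frac{\|\phi\|_{[y]}}{B}\le1+\tau\Big[\frac D{2r^2}+2b
+(e^{3/2}+e^{-1/2})\kappa B-\frac{\dot B}B\Big]+o(\tau).
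\]
The equations for $r$ and $y$ give, at the same time,
\[
\frac ry=1-\tau\Big[\frac D{2r^2}+D+2b+6\kappa B-\frac{\dot B}B\Big]+o(\tau)<1 .
\]
On the real axis $|\phi|\le B$. The three-lines theorem thus yields
$\ln(\|\phi\|_{[r]}/B)\le(r/y)\ln(\|\phi\|_{[y]}/B)$. This is less than one for
small $\tau$, because $e^{3/2}+e^{-1/2}<6$.
\end{proof}

Let $r_*=\min_tr(t)$. For any $t_2\in[t_0,t_f]$, Eq.~(\ref{r}) implies
\begin{equation}\label{rstar}
r_*^{-2}\le\sup_{t_0<t\le t_2}\Big(1+\frac\lambda D\Big)\,
\exp\int_{t_2}^{t_f}\lambda\,dt ,
\end{equation}
where the first factor is one if $t_2=t_0$. Thus $r_*^{-2}$ is controlled by the
ratio of the annihilation and scattering rates, up to the time when annihilation
ends. The cross section enters only through $\kappa$ and $B$.

Analyticity makes the Laguerre coefficients decay, as in Hille's theory of
Hermite series~\cite{Hille}. Let $\phi=\sum c_nL_n$ obey $\|\phi\|_{[r]}\le\beta$
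with $r\le1$. For a unit vector $\hat e$, Eq.~(\ref{gen}) gives
\[
\int\phi(u)M(u-\zeta\hat e)\,d^3u=\sum_nc_n\frac{(-\zeta^2/2)^n}{n!}.
\]
For complex $|\zeta|\ge r$, shifting the contour by up to $\pm ir\hat e$ bounds the
left-hand side by $\beta e^{(|\zeta|-r)^2/2}$. Cauchy's estimate on
$|\zeta|=\sqrt{2n}$, together with $n!\le e\sqrt n\,(n/e)^n$, gives
\begin{equation}\label{cn}
|c_n|\le e^{3/2}\beta\sqrt n\,e^{-r\sqrt{2n}}\qquad(n\ge1).
\end{equation}

\subsection{Convergence of the relic density}

The stiffness of the problem is measured by $\Lambda=B(t_0)\int\kappa\,dt$, which
is very large for a thermal relic. A direct Gronwall estimate for
Eq.~(\ref{hier}) would contain a factor $e^{C\Lambda}$. The main result avoids it.

\begin{theorem}\label{th:conv}
There is an absolute constant $C_0$ with the following property. If
\begin{equation}\label{N}
N\ge\frac{C_0\,G}{r_*^2}\,\ln^2\frac{(2+\Lambda)G}{r_*},
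\end{equation}
then the hierarchy (\ref{hier}) has a solution on all of $[t_0,t_f]$. Its yield
differs from that of the full equation (\ref{BE}) by
\begin{equation}\label{main}
|Y_N(t_f)-Y(t_f)|\le B(t_0)\,e^{-r_*\sqrt{N/2}}+\Delta_1 .
\end{equation}
\end{theorem}

The proof controls the low modes by the $L^1$ contraction and the high modes by
analyticity. We use the norm $\|\psi\|^2=\int|\psi|^2/M$, which dominates
$\|\psi\|_1^2$, and four elementary estimates:
\begin{gather}
\Gamma[M_\vartheta]\le\kappa\quad(\vartheta\ge1),\qquad
|ML_n|\le\sqrt8\,h_nM_2,\label{e1}\\
\|M_{3/2}\Gamma[\psi]\|\le\tfrac54\kappa\|\psi\|,\qquad
\langle\psi,\nabla\cdot(u\psi)\rangle\le\tfrac32\|\psi\|^2.\label{e2}
\end{gather}
The first follows from $M_\vartheta=M*M_{\vartheta-1}$. The second is the bound
$|L_n^{(1/2)}(\eta)|\le h_ne^{\eta/2}$ for $\eta\ge0$~\cite{AS}. For the third,
combine $\Gamma[\psi]^2\le\kappa\Gamma[\psi^2/M]$ with
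$M_{3/2}^2/M=(4/3)^{3/2}M_3$ and $\Gamma[M_3]\le\kappa$. For the fourth, partial
integration turns the left-hand side into $\frac12\int(3-u^2)\psi^2/M$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Eq.~(\ref{D1}) it suffices to compare $F_N$ with the solution $F$ for the
choice (\ref{theta}). Rescale $F$ and $K$ so that $B(t_0)=1$. Put
$\omega=r_*\sqrt{2N}$ and $\Pi=(2+\Lambda)GN/r_*$. The letter $C$ denotes absolute
constants, and $\lesssim$ denotes an inequality up to a factor $\Pi^C$.

\emph{1. The error equation.}
Let $P_n$ project onto $ML_0,\dots,ML_n$, and let $P=P_N$. Define
$\delta=F_N-PF$, $\rho=F-PF$ and $J\psi=\psi\Gamma[F]+F\Gamma[\psi]$. Since $\LL$
never lowers the index $n$,
\begin{equation}\label{delta}
\dot\delta=P(\LL-J)\delta+P\mathcal E,\qquad
\mathcal E=J\rho-(\delta-\rho)\Gamma[\delta-\rho],\qquad\delta(t_0)=0 .
\end{equation}
On any initial time interval on which $F_N$ exists, put $Z=\sup\|\delta\|$,
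$Z_1=\sup\|\delta\|_1$ and $I=\int\|\mathcal E\|\,dt$. Theorem~\ref{th:an} and
Eqs.~(\ref{cn}) and (\ref{e1}) give
\begin{equation}\label{sup}
\|\rho\|\lesssim e^{-\omega},\qquad
\sup_u\Gamma[|\rho|]\lesssim\kappa e^{-\omega},\qquad
\sup_u\Gamma[|\delta|]\lesssim\kappa\|\delta\| .
\end{equation}
With Eq.~(\ref{e2}) it follows that
\begin{equation}\label{s1}
I\lesssim e^{-\omega}+Z^2 .
\end{equation}

\emph{2. From the $L^1$ norm to the weighted norm.}
Take the scalar product of Eq.~(\ref{delta}) with $\delta$. The terms with $D$ and
with $\Gamma[F]\ge0$ are dissipative, so
\[
\frac d{dt}\|\delta\|\le\tfrac34b\|\delta\|+\|M\Gamma[\delta]\|+\|\mathcal E\| .
\]
Here
$\|M\Gamma[\delta]\|^2\le\kappa\|\delta\|_1\sup_u\Gamma[|\delta|]\lesssim\kappa^2ZZ_1$.
Integration gives $Z\lesssim\sqrt{ZZ_1}+I$, and therefore
\begin{equation}\label{s2}
Z\lesssim Z_1+I .
\end{equation}

\emph{3. The high modes.}
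Let $X_j[\psi]=\|\nabla^j\psi\|$, with the Euclidean norm on tensors, and define
\[
\Phi[\psi]=\sum_{j\ge0}\frac{\ell^j}{j!}X_j[\psi],\qquad
\ell(t)=\frac{r_*}6\,e^{-\frac12\int_{t_0}^tb}\ \ge\ \frac{r_*}{6\sqrt G}.
\]
The operators $-\p_i$ act as the creation operators of a three-dimensional
oscillator, in which $ML_n$ has $2n$ quanta. For $\psi=M\sum c_nL_n$ this means
\[
X_j[\psi]^2=\sum_n(2n+3)(2n+4)\cdots(2n+j+2)\,h_nc_n^2 .
\]
The product lies between $(2n)^j$ and $(2n+2+j)^j$. Since $\ell\le1$, we get
\begin{equation}\label{Phi}
\|(1-P_{n-1})\psi\|\le e^{-\ell\sqrt{2n}}\,\Phi[\psi],\qquad
\Phi[P_n\psi]\le Ce^{2\ell\sqrt{2n}}\|\psi\| .
\end{equation}

Next, Theorem~\ref{th:an} and Cauchy's estimate on a polydisc of radius
$r_*/\sqrt3$ give
\[
|\nabla^jF|\le23\,B\,j!\,(3/r_*)^jM_{3/2}.
\]
We used $M(u+u')\le(3/2)^{3/2}e\,M_{3/2}(u)$ for $|u'|\le1$, and
$e^{5/2}(3/2)^{3/2}<23$. Derivatives commute with $\Gamma$. The Leibniz rule and
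Eqs.~(\ref{e1}) and (\ref{e2}) therefore give
\begin{equation}\label{PhiJ}
\Phi[J\delta]\le23\Big(1+\frac54\Big)\kappa B\sum_i\Big(\frac{3\ell}{r_*}\Big)^i\,
\Phi[\delta]\le104\,\kappa B\,\Phi[\delta].
\end{equation}

Now differentiate $X_j[\delta]^2$ in time. The first projector in
Eq.~(\ref{delta}) drops out, because $X_j$ is diagonal in $n$. For any $n_0$, the
$D$ term contributes at most $-Dn_0\,(X_j[\delta]-X_j[P_{n_0}\delta])$ to
$\dot X_j$. The $b$ term contributes at most $(\frac34+\frac j2)bX_j$, by
Eq.~(\ref{e2}) and
$\nabla^j\nabla\cdot(u\delta)=\nabla\cdot(u\nabla^j\delta)+j\nabla^j\delta$.
In the sum over $j$, the part proportional to $j$ cancels against
$\dot\ell=-b\ell/2$. Since $\frac34b+104\kappa B\le9\lambda$, we find
\[
\frac d{dt}\Phi[\delta]\le(9\lambda-Dn_0)\Phi[\delta]
+Dn_0\,\Phi[P_{n_0}\delta]+\Phi[P\mathcal E].
\]
Choose $n_0=\lceil10/r_*^2\rceil$. Equation~(\ref{r}) gives
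$\lambda-D/r^2\le-d\ln r^2/dt$, so that
\[
\exp\int_{t'}^t(9\lambda-Dn_0)\,dt''\le
r_*^{-18}\exp\Big(-\frac1{10}\int_{t'}^tDn_0\,dt''\Big).
\]
The integral of $Dn_0$ against the last exponential is at most $10$. By
Eq.~(\ref{Phi}), $\Phi[P_{n_0}\delta]\le CZ$ and
$\Phi[P\mathcal E]\le Ce^{\omega/3}\|\mathcal E\|$. Hence
\begin{equation}\label{s3}
\sup\Phi[\delta]\lesssim Z+e^{\omega/3}I .
\end{equation}

\emph{4. The $L^1$ norm.}
Write Eq.~(\ref{delta}) as
$\dot\delta=(\LL-J)\delta+P\mathcal E-(1-P)(\LL-J)\delta$. The proof of
Theorem~\ref{th:res}, with $F\ge0$ in place of $\bar F$, shows that the evolution
generated by $\LL-J$ does not increase the $L^1$ norm. The term $(1-P)\LL\delta$
involves only $b$ and the $N$-th coefficient of $\delta$. Equations~(\ref{Phi}) and
(\ref{PhiJ}) thus give
$\|(1-P)(\LL-J)\delta\|\lesssim(b+\kappa)e^{-\ell\sqrt{2N}}\Phi[\delta]$, and
\begin{equation}\label{s4}
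Z_1\lesssim I+e^{-\omega/(6\sqrt G)}\sup\Phi[\delta].
\end{equation}

\emph{5. Closing the estimates.}
Equations~(\ref{s1}), (\ref{s2}), (\ref{s3}) and (\ref{s4}) combine to
\[
Z\lesssim e^{-\omega/(6\sqrt G)}Z+e^{\omega/3}\big(e^{-\omega}+Z^2\big).
\]
Because $\ln N\le2\ln(\omega/r_*)$, condition (\ref{N}) makes
$\omega/(\sqrt G\ln\Pi)$ as large as we wish once $C_0$ is large. The first term can
then be absorbed on the left, and $Z\le e^{-\omega/2}$ implies
$Z\le\frac12e^{-\omega/2}$. As $\delta(t_0)=0$, continuity shows that $F_N$ exists
up to $t_f$ with $Z\le e^{-\omega/2}$. The difference of the yields is
$\int\delta\,d^3u$, which is at most $Z$ in modulus.
\end{proof}

At fixed $t_1$, a truncation error $\epsilon$ is thus reached with
$N=O(\ln^2(1/\epsilon))$ equations. At given $r_*$, the stiffness enters only
logarithmically. The constants are not optimized, and $r_*$ is small when
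scattering is weak, so Eq.~(\ref{N}) is not meant as a recipe for choosing $N$.

For that purpose one can evaluate Eq.~(\ref{cert}) with $\hat F=F_N$, which
contains no unknown constant. This computable bound also converges. The residual is
$R=-(1-P)(\LL F_N+S-F_N\Gamma[F_N])$. By Eq.~(\ref{Gy}), the estimate (\ref{cn})
applies to $(S-F\Gamma[F])/M$ with $\beta=C\kappa B^2$. The remaining terms, and
$\nu\le\sup_u\Gamma[|\delta-\rho|]$, are controlled by Eqs.~(\ref{cn}) and
(\ref{sup}) and by $Z$. In the units of the proof, both $\int\nu\,dt$ and
$\int\|R\|_1dt$ are $\lesssim e^{-\omega/2}$.

\section{Scalar Singlet dark matter}

In this model a real scalar of mass $m_S$ couples to the Higgs doublet with
strength $\lambda_S$~\cite{SZ}. At centre-of-mass energy $E$, below the
two-Higgs threshold, it annihilates with~\cite{Cline}
\begin{equation}
\sigma v=\frac{2\lambda_S^2v_0^2}{E}\,
\frac{\Gamma_{h\to{\rm SM}}(E)}{(E^2-m_h^2)^2+m_h^2\Gamma_h^2},
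\end{equation}
where $v_0$ is the Higgs vacuum expectation value. The area of the peak is
proportional to the branching ratio $\Gamma_{h\to{\rm SM}}/\Gamma_h\le1$. By
Eq.~(\ref{kres}), $\kappa$ can be chosen independently of $\Gamma_h$ as
$\Gamma_h\to0$. The same is then true of $B$, $r_*$ and $\Lambda$, so
Theorem~\ref{th:conv} holds uniformly in this limit. It applies for any scattering
rate, including both quark scattering scenarios of Ref.~\cite{BBGH}.

For $2m_S<m_h$, the pole term in the narrow-width limit has
\begin{equation}\label{pole}
\sigma_l=\sigma_0\,L_l^{(1/2)}(\eta_R),\qquad\eta_R=(m_h-2m_S)/\theta .
\end{equation}
Together with Eq.~(\ref{A}), this gives the whole hierarchy in closed form.

\subsection{Relic density near kinetic equilibrium}

For fast scattering, the leading error of each level can be found exactly. We
state it for a general cross section. Let $Y_{\rm std}$ be the yield at level $N=0$.

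\begin{theorem}\label{th:first}
Take $t_1=t_f$ and $\gamma=\gamma_0(t)/\varepsilon$ with $\gamma_0>0$, all else being
fixed. For each $N\ge1$ and $\varepsilon\to0$,
\begin{equation}\label{first}
Y(t_f)-Y_N(t_f)=\int dt\;e^{-2\int_t^{t_f}\sigma_0Y_{\rm std}}\,
\frac{2Y_{\rm std}(Y_{\rm std}^2-Y_\eq^2)}{\gamma}
\sum_{n>N}\frac{\sigma_n^2}{4^n\,n\,h_n}+o(\varepsilon).
\end{equation}
The sum is at most $\frac83\,4^{-N}(s\langle\sigma v\rangle_{2T})^2$. For the
non-relativistic cBE, Eq.~(\ref{first}) holds with $N=1$.
\end{theorem}

\begin{proof}
Write $F=YM+F_\perp$. The bound (\ref{B0}) does not depend on $\gamma$. With
Eq.~(\ref{e2}) this gives
$\frac d{dt}\|F_\perp\|\le-(\gamma-\frac34b)\|F_\perp\|+O(1)$, so
$\|F_\perp\|=O(\varepsilon)$. By Eq.~(\ref{A}),
$A_{n00}=A_{0n0}=A_{00n}=2^{-n}\sigma_n$. The zeroth moment of Eq.~(\ref{F}) is
\begin{equation}\label{Ydot}
\dot Y=-\sigma_0(Y^2-Y_\eq^2)-2Y\sum_{n\ge1}2^{-n}\sigma_nc_n+O(\varepsilon^2).
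\end{equation}
In particular $Y\to Y_{\rm std}$. The higher moments obey
\[
\dot c_n=-n\gamma c_n+\delta_{n1}bY-\frac{2^{-n}\sigma_n}{h_n}(Y^2-Y_\eq^2)+O(\varepsilon).
\]
For $t>t_0$ it follows that
\[
n\gamma c_n\to\delta_{n1}bY_{\rm std}-\frac{2^{-n}\sigma_n}{h_n}(Y_{\rm std}^2-Y_\eq^2).
\]
The sum in Eq.~(\ref{Ydot}) equals $\langle M\Gamma[M],F_\perp\rangle$, and
$F_\perp/\varepsilon$ is bounded in norm. The limit may therefore be taken term by
term, and under the time integral.

The same estimates hold for $F_N$ and for the cBE as long as their variables stay
in a fixed bounded set, which by continuity they do for small $\varepsilon$. For
$F_N$ the sum ends at $n=N$. For the cBE, $c_n=Y(c_1/Y)^n=O(\varepsilon^2)$ for
$n\ge2$. Subtracting the equations for the yields and integrating gives
Eq.~(\ref{first}). Finally, $|L_n^{(1/2)}(\eta)|\le h_ne^{\eta/2}$ implies
$|\sigma_n|\le\sqrt8\,h_n\,s\langle\sigma v\rangle_{2T}$, and $h_n/n<1$ for $n\ge2$.
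\end{proof}

Since $Y_\eq$ does not increase, $Y_{\rm std}\ge Y_\eq$. At this order the cBE
therefore lie below the exact abundance, and the hierarchy approaches it
monotonically. The error of the cBE is of the same order in $1/\gamma$ as the
effect they describe, unless all $\sigma_n$ with $n\ge2$ vanish.

For the Higgs pole, the terms of the sum are proportional to
$[L_n^{(1/2)}(\eta_R)]^2$ divided by $6,\,60,\,420,\,2520,\dots$ for
$n=1,2,3,4,\dots$. The table gives the fraction of the complete series over
$n\ge1$ that each level captures. The masses correspond to $x=20$ and
$m_h=125$\,GeV.
\begin{center}
\begin{tabular}{ccccc}
\hline
$\eta_R$ & $m_S$ [GeV] & $N=1$ (cBE) & $N=2$ & $N=3$\\
\hline
1.5 & 60.2 & 0 & 77.8\% & 97.5\%\\
4 & 56.8 & 98.9\% & 98.9\% & 99.9\%\\
10 & 50.0 & 45.0\% & 89.9\% & 99.7\%\\
\hline
\end{tabular}
\end{center}
At $\eta_R=3/2$, annihilation does not change the DM temperature at this order,
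so the cBE miss the distortion altogether. Two further equations recover almost
all of it. These numbers refer to large $\gamma$. In the region where
Ref.~\cite{BBGH} finds an order-of-magnitude effect, the relevant statements are
Theorems~\ref{th:res} and~\ref{th:conv}.

\section{Conclusions}

The coupled equations for DM number and temperature can be extended to a
hierarchy that converges to the phase-space solution. Its annihilation
coefficients are generated by the ordinary thermal average. Its truncation error
falls like $\exp(-r_*\sqrt{N/2})$, uniformly in the width of any resonance, because
the distribution stays analytic however singular the cross section is. The error
of a given calculation is bounded by its integrated residual. Early kinetic
decoupling can thus be treated with a proven accuracy.

The convergence theorem assumes non-relativistic kinematics, Fokker--Planck
scattering and negligible DM self-scattering. It does not include the corrections
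of relative order $p^2/m^2$ that Refs.~\cite{BBGH,DRAKE} retain. The residual
bound does cover these corrections and the full elastic collision term. Extending
the convergence rate to those cases, and finding numerically how many levels are
needed far from kinetic equilibrium, are left for future work.

\end{document}
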